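# Sharp conditions for the $C^{1/2}$ regularity of kinetic Fokker-Planck equations in rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which assumptions on the domain, the coefficients and the boundary data make solutions of linear kinetic Fokker-Planck equations $C^{1/2}$ up to the grazing set. For diffuse reflection and prescribed in-flow, this regularity was known in $C^{2,\varepsilon}$ domains. We prove it in $C^{1,\alpha}$ domains for every $\alpha>\frac12$ and, for in-flow, in all bounded convex domains. The threshold is exact: for $\alpha=\frac12$ there is no Hölder exponent valid for all velocities, and for $\alpha<\frac12$ solutions can be discontinuous. On a finer scale, Dini conditions on the domain, the coefficients and the data suffice, and each of them is optimal.

## 1. Introduction

This article asks how rough a wall can be before solutions of linear kinetic equations lose their optimal boundary regularity. The model case is the Kolmogorov equation
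$$(\partial_t+v\cdot\nabla_x)f-\Delta_vf=F\quad\text{in }D:=(0,T)\times\Omega\times\mathbb R^n,\tag{1.1}$$
and our regularity results cover the kinetic Fokker-Planck equations
$$(\partial_t+v\cdot\nabla_x)f-\operatorname{div}_v(A\nabla_vf)=B\cdot\nabla_vf+F\quad\text{in }D.\tag{1.2}$$
Throughout, $\Omega$ is a bounded Lipschitz domain, $A$ is symmetric with $\Lambda^{-1}I\le A\le\Lambda I$, and $|B|\le\Lambda\langle v\rangle$, where $\langle v\rangle=1+|v|$.

Boundary regularity is limited by the grazing set, where $v$ is tangent to $\partial\Omega$. For absorbing walls, almost optimal Hölder regularity in $(x,v)$ goes back to [HJV14]. Hölder continuity with a small exponent, for measurable coefficients in $C^{1,1}$ domains, is due to [Sil22, Zhu24], and $C^{1/2}$ estimates for absorbing walls were obtained in [Zhu25].

The closest work to ours is that of Kim and Weidner [KW26a, Theorems 1.1, 1.3, 8.1, 8.2]. They proved $C^{1/2}$ regularity for diffuse reflection and in-flow, with $\partial\Omega\in C^{2,\varepsilon}$, $A\in C^\varepsilon$ and data in $C^{1/2+\varepsilon}$, and the exponent $\frac12$ is optimal. Their later Hopf lemma [KW26b] and their optimal regularity for Maxwell conditions [KW26c] also assume $\partial\Omega\in C^{2,\varepsilon}$. Specular reflection is treated in [RW25].

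Two derivatives of the boundary are needed to flatten it, because its curvature then becomes a drift. We show that the true threshold is $C^{1,1/2}$. The reason is the kinetic scaling. In a cylinder of size $r$, a grazing particle travels a distance $|v|r^2$ along the wall and a distance $r^3$ across it. Over this length a $C^{1,\alpha}$ wall leaves its tangent plane by $r^{2+2\alpha}$, which is negligible exactly when $\alpha>\frac12$.

### 1.1. Optimal regularity estimates

Let $\gamma=(0,T)\times\partial\Omega\times\mathbb R^n$ and $\overline D=D\cup\gamma$. Let $n_x$ be the outer unit normal, wherever it exists, and let $\gamma_\pm=\{z\in\gamma:\pm v\cdot n_x>0\}$. The diffuse reflection condition is
$$f=\mathcal M h\quad\text{on }\gamma_-,\qquad h(t,x)=\int_{\mathbb R^n}f(t,x,w)(w\cdot n_x)_+\,dw,\tag{1.3}$$
where $h$ is the outgoing flux. The in-flow condition is
$$f=g\quad\text{on }\gamma_-.\tag{1.4}$$
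Hölder spaces, the distance $d$ and the cylinders $Q_r$ are the kinetic ones (see Section 2).

Our first result concerns diffuse reflection.

**Theorem 1.1.** *Let $\Omega$ be of class $C^{1,\alpha}$ with $\alpha>\frac12$, or convex and of class $C^{1,\alpha}$ with $\alpha>\frac14$. Let $A\in C^\varepsilon(\overline D)$ and $\mathcal M\in C^{1/2+\varepsilon}(\gamma_-)$, with $\langle v\rangle\mathcal M$ bounded. There is $q=q(n,\alpha,\varepsilon)$ such that every weak solution of (1.2), (1.3) with $\langle v\rangle^qf,\langle v\rangle^qF\in L^\infty$ satisfies, for each compact interval $\mathcal I\subset(0,T)$,*
$$\|f\|_{C^{1/2}(\mathcal I\times\overline\Omega\times\mathbb R^n)}\le C\big(\|\langle v\rangle^qf\|_{L^\infty(D)}+\|\langle v\rangle^qF\|_{L^\infty(D)}\big).$$
*The constant $C$ does not depend on $f$ or $F$.*

Theorem 5.2 is a version under Dini conditions. Both follow from an estimate for the in-flow problem which allows arbitrary moduli of continuity and restricts the boundary from one side only.

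A *modulus* is a continuous nondecreasing function $\omega$ with $\omega(0)=0$ and $\omega>0$ elsewhere. It is *Dini* if $\int_0^1\omega(s)\frac{ds}s<\infty$. We consider the conditions
$$(y-x)\cdot n_x\le|y-x|^{3/2}\omega(|y-x|)\quad\text{for all }y\in\Omega\text{ and all }x\in\partial\Omega\text{ at which }n_x\text{ exists},\tag{1.5}$$
$$|A(z)-A(z')|\le\omega(d(z,z'))\quad\text{for }z,z'\in\overline D\text{ with }d(z,z')\le1.\tag{1.6}$$
A convex domain satisfies (1.5) with every $\omega$. A $C^{1,\alpha}$ domain with $\alpha>\frac12$ satisfies it with $\omega(s)=Cs^{\alpha-1/2}$. We write $[g]_{\omega,E}$ for the least constant such that
$$|g(z)-g(z')|\le[g]_{\omega,E}\,d(z,z')^{1/2}\omega(d(z,z'))\quad\text{for }z,z'\in\gamma_-\cap E\text{ with }d(z,z')\le1.$$

**Theorem 1.2.** *Assume (1.5) and (1.6) for a modulus $\omega$. Let $f$ be a weak solution of (1.2), (1.4), where $F$ and $g$ are locally bounded and $[g]_{\omega,E}<\infty$ for bounded sets $E$. Then $f$ is continuous in $\overline D$, and the following hold.*

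*(i) Let $z_0=(t_0,x_0,v_0)\in\overline D$ and $0<r\le R\le\langle v_0\rangle^{-1}$, with $R^2<t_0<T-R^2$. Then*
$$\operatorname*{osc}_{D\cap Q_r(z_0)}f\le C\Big(\frac rR\Big)^{1/2}\exp\Big(C\langle v_0\rangle^{3/2}\int_r^R\omega(s)\frac{ds}s\Big)\,\mathcal K(z_0,R),\tag{1.7}$$
*where $C=C(n,\Lambda,\omega)$ and*
$$\mathcal K(z_0,R)=\|f\|_{L^\infty(D\cap Q_R(z_0))}+R^2\|F\|_{L^\infty(D\cap Q_R(z_0))}+R^{1/2}[g]_{\omega,Q_R(z_0)}.$$

*(ii) If $\omega$ is Dini, then $f\in C^{1/2}_{\rm loc}(\overline D)$.*

*(iii) If $\omega(s)=C_0s^\varepsilon$ and $q=\max\{\frac12,\frac3{4\varepsilon}\}$, then for each compact interval $\mathcal I\subset(0,T)$,*
$$\|f\|_{C^{1/2}(\mathcal I\times\overline\Omega\times\mathbb R^n)}\le C\big(\|\langle v\rangle^qf\|_{L^\infty(D)}+\|F\|_{L^\infty(D)}+[g]_{C^{1/2+\varepsilon}(\gamma_-)}\big).$$

In particular, the $C^{1/2}$ regularity holds in cubes and all other convex polyhedra, up to edges and corners.

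### 1.2. Sharpness of the assumptions

The next result describes the rest of the $C^{1,\alpha}$ scale.

**Theorem 1.3.** *(i) Let $\Omega$ be of class $C^{1,1/2}$, let (1.6) hold, let $F$ be locally bounded, and let $g$ be Hölder continuous. Then every weak solution of (1.2), (1.4) is Hölder continuous on each compact subset of $\overline D$, with an exponent that depends on the subset.*

*(ii) For $n\ge2$ there are a $C^{1,1/2}$ domain and a solution of (1.1) with $g=0$ that belongs to $C^\beta_{\rm loc}(\overline D)$ for no $\beta>0$.*

*(iii) For $n\ge2$ and $0<\alpha<\frac12$ there are a $C^{1,\alpha}$ domain and a solution of (1.1) with $g=0$ that has no continuous extension to $\overline D$.*

Moreover, none of the three Dini conditions in Theorem 1.2(ii) can be weakened.

**Theorem 1.4.** *Let $\omega$ be a modulus that is not Dini, with $s^{-1/2}\omega(s)$ nonincreasing. In each of the following settings there is a solution of (1.2), (1.4) with $B=0$ that is not in $C^{1/2}_{\rm loc}(\overline D)$.*

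*(i) $n\ge2$, $A=I$, $g=0$, and $n_x$ has modulus of continuity $Cs^{1/2}\omega(s)$, so that (1.5) holds with a multiple of $\omega$. Here the oscillation of $f$ on small cylinders of radius $r$ around some grazing point is at least $cr^{1/2}\exp\big(c\int_r^1\omega(s)\frac{ds}s\big)$.*

*(ii) $\Omega$ is smooth, $g=0$, and (1.6) holds with a multiple of $\omega$.*

*(iii) $\Omega$ is smooth, $A=I$, and $[g]_{\omega,\gamma_-}<\infty$.*

In all these examples, $f$ and $F$ are bounded and decay exponentially in $v$. If $n\ge3$, the examples with $g=0$ also satisfy (1.3), for every $\mathcal M$. Hence the threshold $\alpha>\frac12$ in Theorem 1.1 is sharp as well.

**Remark 1.5.**
- Theorem 1.4(i) shows that (1.7) has the right form for non-Dini moduli too. Theorem 1.4(iii) confirms the expectation in [KW26a, Remark 1.4] that $g\in C^{1/2}$ is not enough.
- Niebel and Valentini [NV26] found the same threshold $C^{1,1/2}$ for a different question, the natural kinetic trace inequality with bounded velocities. We do not use that inequality.
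- For constant coefficients, Wiener-type criteria characterize continuity at boundary points [KLT17, Gar26]. Survival of integrated Brownian motion near moving boundaries is studied in [AD13].
- We do not know whether the exponent $\frac14$ for convex domains in Theorem 1.1 is optimal, and our domain counterexamples for (1.3) do not cover $n=2$. We do not address the higher regularity away from the grazing set, proved in [KW26a] for smooth domains.

### 1.3. Strategy of the proof

We never flatten the boundary. As in [Sil22], a truncation of $f$, extended by zero, is a subsolution in the whole space. From then on, the domain matters only through the set on which this subsolution vanishes.

In [KW26a], $f$ is expanded in terms of an explicit solution $\phi$, using a blow-up argument and a Liouville theorem. We prove only a one-sided bound $f\le a\phi+\text{error}$, by an iteration over scales in the spirit of [Caf89] and of the elliptic theory in Dini domains [Wid67].

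The key point is to measure the error in $L^1$. Shifting $\phi$ by $\varepsilon$ to make room for the wall costs $\varepsilon^{1/6}$ in $L^\infty$, but only $\varepsilon$ in $L^1$. The coefficients and the data also contribute linearly, and this produces the sharp Dini conditions.

Near the outgoing boundary we use that the wall looks like a final time slice at small scales, whatever its shape.

### 1.4. Outline

Section 2 contains preliminaries. Section 3 proves the decay estimate at incoming points, uniformly up to the grazing set. Sections 4 and 5 treat in-flow and diffuse reflection, and Section 6 contains the counterexamples.

## 2. Preliminaries

For $z=(t,x,v)$ we set
$$z_0\circ z=(t_0+t,\,x_0+x+tv_0,\,v_0+v),\qquad S_rz=(r^2t,r^3x,rv),\qquad\|z\|=\max\{|t|^{1/2},|x|^{1/3},|v|\}.$$
Let $d(z_0,z)=\|z_0^{-1}\circ z\|$, $Q_r(z_0)=\{z:d(z_0,z)<r\}$ and $Q_r=Q_r(0)$. The function $d$ satisfies the triangle inequality and $d(z,z_0)\le2d(z_0,z)$. Hölder seminorms are taken with respect to $d$, over pairs with $d\le1$. We write $\mathcal T=\partial_t+v\cdot\nabla_x$ and $L_0=\mathcal T-\Delta_v$.

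Given $z_1\in\overline D$, choose a matrix $J$ with $JJ^T=A(z_1)$. For $s>0$ put
$$\Psi_s(z)=z_1\circ S_{\bar s}(t,Jx,Jv),\qquad\bar s=\frac s{2\sqrt\Lambda}.\tag{2.1}$$
Then $Q_{s/(2\Lambda)}(z_1)\subset\Psi_s(Q_1)$ and $\Psi_s(Q_2)\subset Q_s(z_1)$. The function $f\circ\Psi_s$ solves an equation of the form (1.2) with data $J^{-1}AJ^{-T}$, $\bar sJ^{-1}B$ and $\bar s^2F$. The new matrix equals $I$ at the origin.

### 2.1. Weak solution concept

In all domains that we consider, $x\mapsto n_x$ is continuous on the set where it is defined. This is clear for $C^1$ domains. Under (1.5), let $x_k\to x$ be points at which the normal exists. Any limit $\nu$ of $n_{x_k}$ satisfies $(y-x)\cdot\nu\le C|y-x|^{3/2}$ for all $y\in\Omega$, which forces $\nu=n_x$.

The following renormalized Green formula is well known in smooth domains [Mis10, Sil22, Zhu24].

**Lemma 2.1.** *Let $f,\nabla_vf,G,H\in L^2_{\rm loc}(\overline D)$ and $\mathcal Tf=\operatorname{div}_vG+H$ in $D$. There is a measurable function $\operatorname{tr}f$ on $\gamma$ such that*
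$$\int_D\Big(-\Phi(f)\mathcal T\varphi+G\cdot\nabla_v(\Phi'(f)\varphi)-H\Phi'(f)\varphi\Big)=-\int_\gamma\Phi(\operatorname{tr}f)\,\varphi\;v\cdot n_x\tag{2.2}$$
*for all $\varphi\in C^1_c((0,T)\times\mathbb R^{2n})$ and all $\Phi\in C^2$ with $\Phi,\Phi',\Phi''$ bounded.*

*Proof.* The formula determines $\operatorname{tr}f$ almost everywhere, so we may work where $\Omega$ is a Lipschitz epigraph. Mollify in $(t,x)$, with kernels supported in the direction of an interior cone. We obtain $f_j,G_j,H_j$ that are smooth in $(t,x)$ up to $\gamma$ and satisfy the same equation. They converge in $L^2_{\rm loc}$, and so does $\nabla_vf_j$. By the divergence theorem, (2.2) holds for $f_j$ whenever $\Phi''$ is bounded.

Every point of $\gamma_\pm$ has a neighborhood in which $\pm v\cdot n_x\ge c>0$. Apply (2.2) to $f_j-f_k$, with $\Phi(s)=s^2$ and $\varphi\ge0$ supported in such a neighborhood. This shows that $f_j|_\gamma$ converges in $L^2$ near the point. Since $\gamma_+\cup\gamma_-$ has full measure in $\gamma$, a subsequence converges almost everywhere on $\gamma$. For bounded $\Phi,\Phi',\Phi''$ we pass to the limit by dominated convergence. ∎

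A *weak solution* is a function with $f,\nabla_vf\in L^2_{\rm loc}(\overline D)$ that satisfies (1.2) in distributions. The boundary conditions are imposed on $\operatorname{tr}f$, almost everywhere. The proof shows that (2.2) also holds for $\Phi(s)=s$ when $\varphi$ is supported near a point of $\gamma_\pm$. Hence the weak solutions of [KW26a] are weak solutions in this sense. The proof also shows that $\operatorname{tr}f$ inherits local bounds on $f$ and agrees with any continuous extension of $f$.

A *subsolution with source $m$*, where $m\ge0$ is a constant, is a function $u\ge0$ with $u,\nabla_vu\in L^2_{\rm loc}$ and
$$\mathcal Tu-\operatorname{div}_v(A\nabla_vu)\le B\cdot\nabla_vu+m$$
in distributions. The values of $A$ and $B$ on $\{u=0\}$ are irrelevant.

**Lemma 2.2.** *Let $f$ be a weak solution, and let $Q\subset(0,T)\times\mathbb R^{2n}$ be open. If $\operatorname{tr}f\le k$ on $\gamma_-\cap Q$, then $(f-k)_+\mathbf 1_D$ is a subsolution in $Q$ with source $\|F\|_{L^\infty(D\cap Q)}$.*

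*Proof.* Use (2.2) with $G=A\nabla_vf$ and $\varphi\ge0$. Take bounded functions $\Phi_j$ that vanish on $(-\infty,k]$ and satisfy $0\le\Phi_j'\le1$, $\Phi_j''\ge-1/j$ and $\Phi_j'\to\mathbf 1_{(k,\infty)}$. The right-hand side of (2.2) is nonpositive, and $\Phi_j''(f)\,G\cdot\nabla_vf\ge-\Lambda|\nabla_vf|^2/j$. Let $j\to\infty$. ∎

### 2.2. Interior estimates

Suppose that $Y,\nabla_vY,G,H\in L^2_{\rm loc}$ and $\mathcal TY\le\operatorname{div}_vG+H$ in an open set. If $\Phi\in C^2$ is nondecreasing and $\Phi''$ is bounded, then
$$\mathcal T\Phi(Y)\le\operatorname{div}_v(\Phi'(Y)G)-\Phi''(Y)\,G\cdot\nabla_vY+\Phi'(Y)H.\tag{2.3}$$
To see this, mollify by averaging over the translations $z\mapsto\zeta\circ z$, which commute with $\mathcal T$ and $\nabla_v$.

By (2.3), our subsolutions satisfy the usual energy inequalities, and $(u-k)_+$ is a subsolution whenever $u$ is. We can therefore use the local maximum principle of [PP04, GIMV19], in the $L^1$ form given in [GM22].

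**Lemma 2.3.** *If $u$ is a subsolution in $Q_2$ with source $m$, and $|B|\le\Lambda$, then*
$$\|u\|_{L^\infty(Q_1)}+\|\nabla_vu\|_{L^2(Q_1)}\le C(n,\Lambda)\big(\|u\|_{L^1(Q_2)}+m\big).$$

Together with Lemma 2.2, this shows that the solutions in Theorem 1.2 are locally bounded in $\overline D$.

Let $\Gamma(z,\zeta)$ be Kolmogorov's fundamental solution of $L_0$. It is smooth off the diagonal, positive if $z$ is later than $\zeta$, zero otherwise, and homogeneous of degree $-4n$. Moreover, $\int_{Q_1}(\Gamma+|\nabla_{v_\zeta}\Gamma|)\,dz\le C$ for $\zeta\in Q_1$.

**Lemma 2.4.** *Let $Q=Q_1\cap\{t<\tau\}$, and let $V,G,H\in L^1(Q)$ satisfy $L_0V\le\operatorname{div}_vG+H$ in $Q$. Then $V\le V_1+V_2$ in $Q\cap Q_{1/2}$, where*
$$\sup_{Q_{1/2}}\big(|V_1|+|\nabla_{t,x,v}V_1|\big)\le C\|V\|_{L^1(Q)},\qquad\|V_2\|_{L^1(Q_1)}\le C\big(\|G\|_{L^1(Q)}+\|H\|_{L^1(Q)}\big).$$
*If $L_0V=\operatorname{div}_vG+H$, then $V=V_1+V_2$.*

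*Proof.* Fix $0\le\chi\in C_c^\infty(Q_1)$ with $\chi=1$ on $Q_{3/4}$. For $0\le\varphi\in C_c^\infty(Q\cap Q_{1/2})$, the function $\chi(\zeta)\int\Gamma(z,\zeta)\varphi(z)\,dz$ is a nonnegative test function in $Q$. Using it gives the claim, with
$$V_1(z)=\int_QV\big(\Gamma(\mathcal T\chi+\Delta_v\chi)+2\nabla_v\chi\cdot\nabla_v\Gamma\big)\,d\zeta,\qquad V_2(z)=\int_Q\big(H\chi\Gamma-G\cdot\nabla_v(\chi\Gamma)\big)\,d\zeta.$$
Here all derivatives act on $\zeta$. The first integrand vanishes for $\zeta\in Q_{3/4}$. ∎

### 2.3. The explicit solution in 1D

Let $\phi$ be the solution of $v\phi_x=\phi_{vv}$ in $\{x>0\}$ found in [Gol71, GJW99]. It is called $\phi_0$ in [KW26a], and it is studied in Appendix C there. With Tricomi's function $U$,
$$\phi=x^{1/6}U\big(-\tfrac16,\tfrac23,-\tfrac{v^3}{9x}\big)\ \text{ for }v<0,\qquad\phi=\tfrac16x^{1/6}e^{-\frac{v^3}{9x}}U\big(\tfrac56,\tfrac23,\tfrac{v^3}{9x}\big)\ \text{ for }v\ge0.$$
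It is smooth in $\{x\ge0\}\setminus\{0\}$ and vanishes to infinite order on $\{x=0,\,v>0\}$. By [DLMF, 13.2.40, 13.4.4], both expressions are equal to
$$\phi(x,v)=\frac1{\Gamma(1/6)}\int_0^\infty e^{-\eta}\eta^{-5/6}\Big(\eta x-\frac{v^3}9\Big)_+^{1/6}d\eta.\tag{2.4}$$

We set $\phi=0$ for $x<0$. By (2.4), $\phi$ is nonnegative, locally bounded and nondecreasing in $x$, and $\phi(r^3x,rv)=r^{1/2}\phi(x,v)$. Therefore
$$\phi(x,v)\ge9^{-1/6}|v|^{1/2}\ \ (x\ge0,\ v<0),\qquad\int_{-1}^1\big(\phi(x+\eta,v)-\phi(x,v)\big)dx\le C\eta\ \ (|v|\le1,\ 0\le\eta\le1).\tag{2.5}$$

For one counterexample we also need
$$\phi\le C\big(x^{1/3}+|v|\big)(-\phi_v)\quad\text{for }x>0.\tag{2.6}$$
By homogeneity and compactness, this follows from three observations.
- We have $\phi_v<0$ in $\{x\ge0,\,v<0\}$, by (2.4).
- We have $\phi_v(1,0)<0$, because $(e^{v^3/9}\phi_v(1,v))_v=\frac v6e^{v^3/9}\phi(1,v)$, which we integrate over $v<0$.
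- We have $-\phi_v\ge\frac{v^2}{3x}\phi$ for $v>0$, because $U(\frac56,\frac23,\cdot)$ is decreasing.

In $n$ dimensions, $\phi$ stands for $\phi(x_n,v_n)$.

## 3. Decay at incoming and grazing boundary points

We begin with a comparison principle that tolerates errors in divergence form.

**Lemma 3.1.** *Let $O\subset Q_1$ be open, and let $Y,\nabla_vY\in L^2_{\rm loc}(O)$ satisfy $L_0Y\le\operatorname{div}_vG+H$ in $O$. Suppose that $Y\le0$ near $Q_1\cap\partial O$, that $b:=\|Y_+\|_{L^1(O)}<\infty$, and that $\|G\|_{L^2(O)}+\|H\|_{L^2(O)}\le\delta$ with $\delta>0$. Then, with $C=C(n)$:*

*(a) $\|(Y-Cb)_+\|_{L^1(O\cap Q_{1/2})}\le C\delta$.*

*(b) If $W$ is smooth in $O\cap Q_{1/2}$, with $W\ge0$ and $L_0W\ge0$ there, then*
$$\|(Y-W)_+\|_{L^1(O\cap Q_{1/4})}\le C\|(Y-W)_+\|_{L^1(O\cap Q_{1/2}\setminus Q_{1/4})}+C\delta.$$

*Proof.* Choose a convex $\Phi\in C^2$ with $(s-\delta)_+\le\Phi(s)\le s_+$, $0\le\Phi'\le1$ and $\Phi''\le C/\delta$. We use (2.3) and the inequality $-|\nabla_vY|^2-G\cdot\nabla_vY\le|G|^2/4$. They show that $V=\Phi(Y)\mathbf 1_O$ satisfies
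$$L_0V\le\operatorname{div}_vG'+H'\quad\text{in }Q_1,\qquad G'=\Phi'(Y)G\mathbf 1_O,\quad H'=\big(\tfrac14\Phi''(Y)|G|^2+|H|\big)\mathbf 1_O.$$
Since $\|G'\|_{L^1}+\|H'\|_{L^1}\le C\delta$, Lemma 2.4 with $\tau=1$ gives (a).

In the same way, $V=\Phi(Y-W)\mathbf 1_O$ satisfies such an inequality in $Q_{1/2}$. Test it with $e^{-t}\chi$, where $0\le\chi\in C_c^\infty(Q_{1/2})$ and $\chi=1$ on $Q_{1/4}$. The function $(-\mathcal T-\Delta_v)(e^{-t}\chi)$ is bounded, and it equals $e^{-t}$ on $Q_{1/4}$. This gives (b). ∎

For $f\in L^1(Q_2)$ and constants $N\ge1$, $\theta\in(0,\frac18)$, define
$$\mathcal E(f)=\inf_{a\ge0}\Big\{1+a+N\|(f-a\phi)_+\|_{L^1(Q_2)}\Big\},\qquad f^\theta=\theta^{-1/2}f\circ S_\theta.$$
The next lemma is the main step. Its loss is linear in $\varepsilon$.

**Lemma 3.2.** *There are $N,\theta,C$, depending only on $n$, with the following property. Let $\varepsilon>0$ and $f\in L^1(Q_2)$. Assume that $(f-\varepsilon)_+$ is a subsolution in $Q_2$ with source $\varepsilon$, where $|A-I|\le\varepsilon$ and $|B|\le\varepsilon$. Assume also that $f$ vanishes in $\{x_n<-\varepsilon\}$ or in $\{t<-\varepsilon\}$. Then*
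$$\mathcal E(f^\theta)\le(1+C\varepsilon)\,\mathcal E(f).$$

*Proof.* Fix $a\ge0$, and put $b=\|(f-a\phi)_+\|_{L^1(Q_2)}$. For every $a'\ge0$, the homogeneity of $\phi$ gives
$$b':=\|(f^\theta-a'\phi)_+\|_{L^1(Q_2)}=\theta^{-4n-5/2}\|(f-a'\phi)_+\|_{L^1(Q_{2\theta})}.\tag{3.1}$$
If $\varepsilon\ge\frac1{100}$, the claim follows by taking $a'=a$. So let $\varepsilon<\frac1{100}$ and $u=(f-\varepsilon)_+$. Then
$$L_0u\le\operatorname{div}_vG+H,\qquad G=(A-I)\nabla_vu,\quad H=\varepsilon|\nabla_vu|+\varepsilon.$$
By Lemma 2.3, the $L^2(Q_1)$ norms of $G$ and $H$ are bounded by $\delta=C\varepsilon(1+a+b)$.

**Case 1: $f=0$ in $\{x_n<-\varepsilon\}$.** Let $O=Q_1\cap\{x_n>-2\varepsilon\}$, $\phi^\varepsilon=\phi(x_n+2\varepsilon,v_n)$ and $Y=u-a\phi^\varepsilon$. Since $\phi^\varepsilon\ge\phi$, we have $\|Y_+\|_{L^1(O)}\le b$. Moreover, $Y\le0$ for $x_n<-\varepsilon$. Writing $v=(v',v_n)$, define
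$$W=K\phi^\varepsilon+(n+1)v_n(1-v_n)+|v'|^2+|x|^2+t^2.$$
In $O\cap Q_{1/2}$ we have $L_0W=4+2x\cdot v+2t>0$. We claim that $W\ge t^2+|x|^2+|v|^2$ there, if $K=K(n)$ is large. For $v_n\ge0$ this follows from $(n+1)(1-v_n)\ge1$, and for $v_n<0$ it follows from (2.5). In particular $W\ge4^{-6}$ outside $Q_{1/4}$.

Apply Lemma 3.1(a), and then Lemma 3.1(b) with a multiple of $W$. We obtain
$$\|(u-a\phi^\varepsilon-CbW)_+\|_{L^1(O\cap Q_{1/4})}\le C\delta.$$
Now $W\le K\phi^\varepsilon+C\theta$ in $Q_{2\theta}$, and $\|\phi^\varepsilon-\phi\|_{L^1(Q_1)}\le C\varepsilon$ by (2.5). Also $f\le u+\varepsilon$. Hence there is $C_1=C_1(n)$ such that, for $a'=a+C_1b$,
$$\|(f-a'\phi)_+\|_{L^1(Q_{2\theta})}\le Cb\,\theta^{4n+3}+C\varepsilon(1+a+b).$$
By (3.1), $b'\le C_2\theta^{1/2}b+C_\theta\,\varepsilon(1+a+b)$.

**Case 2: $f=0$ in $\{t<-\varepsilon\}$.** Let $O=Q_1\cap\{t>-2\varepsilon\}$, $Y=u$, and
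$$W=(2n+1)(t+2\varepsilon)+|x|^2+|v|^2.$$
Again $W\ge0$ and $L_0W\ge0$ in $O\cap Q_{1/2}$, and $W\ge4^{-6}$ in $O\setminus Q_{1/4}$. We have $\|u\|_{L^1(Q_1)}\le C(a+b)$, and $W\le C(\theta^2+\varepsilon)$ in $Q_{2\theta}$. So the same argument, with $a'=0$, gives
$$b'\le C_2\theta^{3/2}(a+b)+C_\theta\,\varepsilon(1+a+b).$$

The constants $C_1,C_2$ do not depend on $\theta$. Take $N=2C_1+1$, and then choose $\theta$ with $NC_2\theta^{1/2}\le\frac12$. In both cases,
$$1+a'+Nb'\le(1+C\varepsilon)(1+a+Nb).$$
It remains to take the infimum over $a$. ∎

We now iterate this lemma at an incoming point. The constant below does not depend on $|v_1\cdot n_{x_1}|$.

**Proposition 3.3.** *Assume the hypotheses of Theorem 1.2. Let $z_1\in\gamma_-$ and $0<r\le R\le\langle v_1\rangle^{-1}$, with $R^2<t_1<T-R^2$. Then*
$$\|f-g(z_1)\|_{L^\infty(D\cap Q_r(z_1))}\le C\Big(\frac rR\Big)^{1/2}\exp\Big(C\langle v_1\rangle^{3/2}\int_r^R\omega(s)\frac{ds}s\Big)\mathcal K(z_1,R).$$

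*Proof.* Write $\mathcal K=\mathcal K(z_1,R)$, which we may assume positive. Since $g$ and the normal are continuous, $|g(z_1)|\le\mathcal K$. By symmetry it suffices to bound $f-g(z_1)$ from above.

Multiply $J$ in (2.1) on the right by an orthogonal matrix, so that $J^Tn_{x_1}=-\lambda e_n$ with $\Lambda^{-1/2}\le\lambda\le\Lambda^{1/2}$. Let $s_k=\theta^kR$, and put
$$f_k=\theta^{-k/2}\mathcal K^{-1}\big((f-g(z_1))\mathbf 1_D\big)\circ\Psi_{s_k}.$$
Then $f_{k+1}=f_k^\theta$ and $\mathcal E(f_1)\le C$. In $Q_2$, the data of the problem for $f_k$ satisfy
$$|A_k-I|\le\Lambda\omega(s_k),\qquad|B_k|+|F_k|\le C\theta^k,\qquad|g_k|\le\omega(s_k).\tag{3.2}$$

Next we locate the support of $f_k$. Let $z\in Q_2$ with $\Psi_{s_k}(z)\in D$, and let $y$ be the position of $\Psi_{s_k}(z)$. Then
$$y-x_1=\bar s_k^3Jx+\bar s_k^2tv_1,\qquad|y-x_1|\le\langle v_1\rangle s_k^2\le s_k.$$
Thus (1.5) gives
$$x_n+\mu_kt\ge-\eta_k,\qquad\mu_k=\frac{|v_1\cdot n_{x_1}|}{\lambda\bar s_k},\quad\eta_k=C\langle v_1\rangle^{3/2}\omega(s_k).\tag{3.3}$$
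If $\mu_k\le1$, it follows that $x_n\ge-\eta_k-4\mu_k$. If $\mu_k\ge1$, it follows that $t\ge-\eta_k-8/\mu_k$.

By (3.2) and Lemma 2.2, we can therefore apply Lemma 3.2 to $f_k$ with
$$\varepsilon_k=C\big(\langle v_1\rangle^{3/2}\omega(s_k)+\theta^k+\min\{\mu_k,\mu_k^{-1}\}\big).$$
The sequence $\mu_k$ is geometric, so $\sum_k\min\{\mu_k,\mu_k^{-1}\}\le C$. Moreover, $\omega(s_k)\le C\int_{s_k}^{s_{k-1}}\omega(s)\frac{ds}s$. Hence, for $j\ge1$,
$$\mathcal E(f_j)\le C\prod_{k=1}^{j-1}(1+C\varepsilon_k)\le C\exp\Big(C\langle v_1\rangle^{3/2}\int_{s_j}^R\omega(s)\frac{ds}s\Big).$$
Lemma 2.3, applied to $(f_j-\omega(1))_+$, gives $f_j\le C\mathcal E(f_j)$ in $Q_1$. This proves the claim for $s_{j+1}<2\Lambda r\le s_j$. For $2\Lambda r>s_1$ the claim is trivial. ∎

## 4. Optimal boundary regularity with in-flow condition

### 4.1. Estimates away from the incoming boundary

The following estimate uses no quantitative information on $\partial\Omega$.

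**Proposition 4.1.** *Assume (1.6), and let $f$ be a weak solution of (1.2). Let $z_0\in\overline D$ and $\rho\le\langle v_0\rangle^{-1}$, with $\rho^2<t_0<T-\rho^2$ and $Q_\rho(z_0)\cap\gamma_-=\emptyset$. Then for $\beta\in(0,1)$ and $r\le\rho$,*
$$\operatorname*{osc}_{D\cap Q_r(z_0)}f\le C\Big(\frac r\rho\Big)^\beta\Big(\operatorname*{osc}_{D\cap Q_\rho(z_0)}f+\rho^2\|F\|_{L^\infty(D\cap Q_\rho(z_0))}\Big),$$
*where $C=C(n,\Lambda,\omega,\beta)$.*

*Proof.* After the change of variables $\Psi_\rho$ centered at $z_0$, we may assume that $Q_1$ contains no incoming points, that $|B|\le C$, and that $|A-I|\le C\omega(r)$ in $D\cap Q_r$. The domain is now $\mathcal U\times\mathbb R^n$, where $\mathcal U$ is a Lipschitz open set in the variables $(t,x)$ and $0\in\overline{\mathcal U}$.

**Step 1: geometry.** Since there are no incoming points, $(\partial_t+v\cdot\nabla_x)\mathbf 1_{\mathcal U}\le0$ in $(-1,1)\times B_1$ for every $|v|<1$. Thus mollifications of $\mathbf 1_{\mathcal U}$ are nonincreasing in all the directions $(1,v)$. As $\mathcal U$ is the interior of its closure, we have within $(-1,1)\times B_1$:
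$$(t',x')\in\mathcal U\ \text{ and }\ |x-x'|<t'-t\quad\Longrightarrow\quad(t,x)\in\mathcal U.$$
For $r\le1$, let $D_r=S_r^{-1}D\cap Q_1$, and let $\tau\in[0,1]$ be the supremum of $t$ over $D_r$. Any two positions in $Q_r$ differ by less than $2r^3$. Therefore
$$Q_1\cap\{t<\tau-2r\}\subset D_r\subset\{t<\tau\}.\tag{4.1}$$

**Step 2: decay of the oscillation.** Let $m(r)=\operatorname{osc}_{D\cap Q_r}f$ and $m'=r^2\|F\|_{L^\infty}$. Let $f_r=f\circ S_r-\inf_{D\cap Q_r}f$. By Lemma 2.2, the functions $(\pm(f_r-c))_+\mathbf 1_{D_r}$ are subsolutions in $Q_1$ for *every* constant $c$. In particular,
$$\|\nabla_vf_r\|_{L^2(D_r\cap Q_{1/2})}\le C(m(r)+m').$$
Write the equation as $L_0f_r=\operatorname{div}_vG+H$, and apply Lemma 2.4 in $Q_{1/2}\cap\{t<\tau-2r\}$. We get $f_r=V_1+V_2$ in $Q_{1/4}\cap\{t<\tau-2r\}$, with
$$\|V_1\|_{C^1(Q_{1/4})}\le Cm(r),\qquad\|V_2\|_{L^1}\le C(\omega(r)+r)m(r)+Cm'.$$
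By (4.1), the rest of $D_r\cap Q_{1/4}$ has measure at most $Cr$. So for $c=V_1(0)$ and $\theta<\frac18$,
$$\|f_r-c\|_{L^1(D_r\cap Q_{2\theta})}\le C\big(\theta^{4n+3}+\omega(r)+r\big)m(r)+Cm'.$$
Lemma 2.3, rescaled to $Q_{2\theta}$, now yields
$$m(\theta r)\le\big(C\theta+C_\theta(\omega(r)+r)\big)m(r)+C_\theta r^2\|F\|_{L^\infty}.$$
Choose first $\theta$ and then $r_*$ so that the factor in front of $m(r)$ is at most $\theta^\beta/2$ for $r\le r_*$. Iterating gives the claim. ∎

### 4.2. Optimal regularity up to the grazing set

*Proof of Theorem 1.2.* We first prove (1.7) for the essential oscillation. We may assume $r\le R/16$. Let $\rho$ be the supremum of all $s\in[0,R/16]$ with $Q_s(z_0)\cap\gamma_-=\emptyset$. If $\rho=R/16$, Proposition 4.1 gives (1.7).

Otherwise let $s=\max\{r,\rho\}$. There is $z_1\in\gamma_-\cap Q_{2s}(z_0)$, and
$$Q_s(z_0)\subset Q_{5s}(z_1)\subset Q_{R/2}(z_1)\subset Q_R(z_0).$$
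Proposition 3.3, applied at $z_1$ with radius $R/2$, gives (1.7) with $s$ in place of $r$. If $r<s=\rho$, we pass from $\rho$ to $r$ by Proposition 4.1 with $\beta=\frac12$. This proves (i).

Since $\omega(0)=0$, the right-hand side of (1.7) tends to zero with $r$, locally uniformly in $z_0$. Thus $f$ has a continuous representative in $\overline D$. Part (ii) is immediate.

For (iii), take $R=c\langle v_0\rangle^{-2q}$, with $c$ depending on $\mathcal I$ and $T$. Then the exponential factor in (1.7) is bounded, and $R^{-1/2}=C\langle v_0\rangle^q$. This controls the Hölder quotients for $d(z_0,z)<R$. Those with $R\le d(z_0,z)\le1$ are bounded by $C\|\langle v\rangle^qf\|_{L^\infty}$. ∎

### 4.3. The critical case

Here we use the classical exterior cone barrier (see [Man97]).

*Proof of Theorem 1.3(i).* All constants may depend on $f$ and on the compact set. By Proposition 4.1 and the argument above, it suffices to prove $|f-g(z_1)|\le Cs^\beta$ in $D\cap Q_s(z_1)$, uniformly in $z_1\in\gamma_-$.

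Condition (1.5) holds with a constant in place of $\omega$. Choose $J$ as in Proposition 3.3. As in (3.3), the points of $\Psi_s^{-1}(D)\cap Q_2$ with $t\le0$ satisfy $x_n\ge-C(|x|+|t|)^{3/2}$. So there is $c>0$ such that, for every $\kappa\le c$, a closed ball $\mathcal B$ around $\zeta=(-c\kappa^2,-\kappa^3e_n,0)$ lies outside $\Psi_s^{-1}(\overline D)$. This ball does not depend on $s$ or $z_1$.

For $\zeta\in Q_{1/8}$ we have $\Gamma(\cdot,\zeta)\le C_0$ in $Q_1\setminus Q_{1/4}$. On the other hand, $\Gamma(0,\zeta)$ is a positive multiple of $\kappa^{-4n}$. Fix $\kappa$ so small that $\Gamma(0,\zeta)>C_0$. For small $c'>0$, the function
$$W=1-c'\big(\Gamma(\cdot,\zeta)-C_0\big)$$
is a nonnegative solution of $L_0W=0$ in $O=Q_1\setminus\mathcal B$. It satisfies $W\ge1$ outside $Q_{1/4}$, and $W\le1-2\mu$ in $Q_{2\theta}\subset O\cap Q_{1/4}$ for some $\mu,\theta>0$.

Let $m(s)$ be the supremum of $|f-g(z_1)|$ over $D\cap\Psi_s(Q_2)$, and let $\beta'\le1$ be the Hölder exponent of $g$. Put
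$$u=\frac{\big(\pm(f-g(z_1))-Cs^{\beta'}\big)_+\mathbf 1_D}{m(s)+s}\circ\Psi_s.$$
Then $u\le1$ is a subsolution in $Q_2$, and $|A-I|$, $|B|$ and the source are $o(1)$ as $s\to0$. Lemma 3.1(b) gives $\|(u-W)_+\|_{L^1(O\cap Q_{1/4})}=o(1)$. Lemma 2.3, applied to $(u-1+2\mu)_+$, then gives $u\le1-\mu$ in $Q_\theta$ for small $s$. Hence
$$m(\theta s/2)\le(1-\mu)m(s)+Cs^{\beta'},$$
and the claim follows by iteration. ∎

## 5. Optimal boundary regularity with diffuse reflection condition

As in [KW26a], we prove regularity of the flux $h$ by using that the weight $(w\cdot n_x)_+$ vanishes on the grazing set. Put $\mathcal K_q=\|\langle v\rangle^qf\|_{L^\infty(D)}+\|\langle v\rangle^qF\|_{L^\infty(D)}$.

**Proposition 5.1.** *Let $\Omega$ be of class $C^{1,\alpha}$ with $\alpha>\frac14$. Assume (1.6), and let $f$ be a weak solution of (1.2) with $\mathcal K_q<\infty$ for some $q\ge n+5$. Let $\kappa=\min\{\alpha,\frac3{10}\}$. Then, for $t,t'$ in a compact subinterval of $(0,T)$ and $x,x'\in\partial\Omega$,*
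$$|h(t,x)-h(t',x')|\le C\mathcal K_q\,\ell^\kappa,\qquad\ell=|t-t'|+|x-x'|.$$

*Proof.* Clearly $|h|\le C\mathcal K_q$, so we may assume $\ell\le1$. Let $z=(t,x,w)$ and $z'=(t',x',w)$, and put $\sigma=w\cdot n_x$ and $\sigma'=w\cdot n_{x'}$.

Suppose first that $\sigma,\sigma'>0$, and let $\rho=c\min\{\sigma,1\}^2\langle w\rangle^{-5/2}$. Every $(\tilde t,\tilde x,\tilde w)\in\gamma\cap Q_\rho(z)$ satisfies $|\tilde x-x|\le\langle w\rangle\rho^2$. Hence, if $c$ is small,
$$\tilde w\cdot n_{\tilde x}\ge\sigma-\rho-C\langle w\rangle\big(\langle w\rangle\rho^2\big)^{1/4}>0.$$
So Proposition 4.1 applies in $Q_\rho(z)$. In particular, $f$ is continuous up to $\gamma_+$.

We take $\beta=\frac9{10}$ and use $d(z,z')\le C(\langle w\rangle\ell)^{1/3}$. This gives
$$|f(z)-f(z')|\le C\Big(\frac{d(z,z')}\rho\Big)^{9/10}\langle w\rangle^{-q}\mathcal K_q\le C\ell^{3/10}\min\{\sigma,1\}^{-9/5}\langle w\rangle^{3-q}\mathcal K_q.$$
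The first inequality is trivial when $d(z,z')\ge\rho$.

For all $w$ we have $|\sigma-\sigma'|\le C|w|\ell^\alpha$. Therefore, whatever the signs of $\sigma$ and $\sigma'$,
$$|f(z)\sigma_+-f(z')\sigma'_+|\le C\mathcal K_q\Big(\ell^{3/10}\big(|\sigma|^{-4/5}+|\sigma|\big)\langle w\rangle^{3-q}+\ell^\alpha\langle w\rangle^{1-q}\Big).$$
The right-hand side is integrable in $w$, and integration gives the claim. ∎

**Theorem 5.2.** *In the setting of Proposition 5.1, let $f$ satisfy (1.3). Assume that (1.5) and (1.6) hold with a Dini modulus $\omega$, that $\langle v\rangle\mathcal M$ is bounded, and that $[\mathcal M]_{\omega,\gamma_-}<\infty$. Then $f\in C^{1/2}_{\rm loc}(\overline D)$.*

*Proof of Theorems 1.1 and 5.2.* Let $g=\mathcal Mh$. If $z,z'\in\gamma_-$ and $d(z,z')\le1$, then $\ell\le2\langle v\rangle d(z,z')^2$. By Proposition 5.1, on compact time intervals,
$$|g(z)-g(z')|\le C\mathcal K_q\big(|\mathcal M(z)-\mathcal M(z')|+d(z,z')^{2\kappa}\big).$$
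Here $2\kappa>\frac12$. Theorem 1.2(ii), with the modulus $\omega(s)+s^{2\kappa-1/2}$, proves Theorem 5.2.

In the setting of Theorem 1.1, the domain, the coefficients and $g$ satisfy the assumptions of Theorem 1.2 with a common power modulus. So Theorem 1.2(iii) gives the estimate. ∎

## 6. Counterexamples

### 6.1. Stationary solutions

Let $\Omega$ be a bounded $C^1$ domain. Let $A=A(v)$ be continuous, with $A=I$ for $|v|\ge1$, and let $g=g(x,v)\ge0$ be bounded with bounded support. With $\mathcal L=v\cdot\nabla_x-\operatorname{div}_v(A\nabla_v)$, consider
$$\mathcal Lf+f=e^{-|v|^2}\quad\text{in }\Omega\times\mathbb R^n,\qquad f=g\quad\text{on }\gamma_-.\tag{6.1}$$
Then $e^tf$ solves (1.2) with $B=0$, $F=e^{t-|v|^2}$ and in-flow $e^tg$. Let $d_\Omega$ be the distance to $\partial\Omega$.

**Lemma 6.1.** *(i) Problem (6.1) has a weak solution with $0\le f\le Ce^{-|v|/2}$.*

*(ii) Let $\mathcal O$ be a ball in $\mathbb R^{2n}$, let $\mathcal O_+=\mathcal O\cap(\Omega\times\mathbb R^n)$, and assume that $\nabla d_\Omega$ is continuous on $\overline{\mathcal O_+}$. Let $u,p\ge0$ be continuous on $\overline{\mathcal O_+}$ and locally Lipschitz in $\mathcal O_+$. Assume that $\mathcal Lu\le0$ and that $\mathcal Lp$ is bounded in $\mathcal O_+$. Assume also that $p>0$ on $\partial\mathcal O$, and that $u=0$ on $\{d_\Omega=0,\ v\cdot\nabla d_\Omega\ge0\}$. Then $f\ge cu-Cp$ in $\mathcal O_+$, with $c>0$.*

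*Proof.* (i) We use Lions' theorem [Lio61, Ch. III]. It states that if a bilinear form on $\mathcal H\times\mathcal V$ is continuous in the first variable and coercive on $\mathcal V$, then it represents every continuous functional on $\mathcal V$. Here $\mathcal H$ is a Hilbert space, and $\mathcal V$ is a pre-Hilbert space continuously embedded in $\mathcal H$.

Take $\mathcal H=L^2_xH^1_v$. Let $\mathcal V$ consist of the smooth compactly supported $\varphi$ that vanish on $\gamma_+$, with squared norm $\|\varphi\|_{\mathcal H}^2+\int_{\gamma_-}\varphi^2|v\cdot n_x|$. The form $\int(-fv\cdot\nabla_x\varphi+A\nabla_vf\cdot\nabla_v\varphi+f\varphi)$ is coercive on $\mathcal V$. This gives a solution $f\in\mathcal H$.

Let $m=e^{-\mu(|v|)}$, where $\mu$ is smooth and convex, $\mu=0$ on $[0,1]$, and $\mu'=\frac12$ on $[2,\infty)$. Then $\mathcal Lm+m\ge\frac34m$. Let $V$ be $(-f)_+$ or $(f-Cm)_+$, with $C$ large, extended by zero. As in Lemma 2.2, $\mathcal LV+V\le0$ in $\mathbb R^{2n}$. Apply (2.3) to $V^2$, and test with $\chi(v/j)^2$ for a cutoff function $\chi$. This gives $\int V^2\chi(v/j)^2\le Cj^{-2}\int V^2$, so $V=0$.

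(ii) Let $Y=c(u-Kp)$. Choose $K$ so that $Y\le0$ on $\partial\mathcal O$, and then $c$ so that $\mathcal LY+Y\le e^{-|v|^2}$. For $\eta>0$, the function $V=(Y-f-\eta)_+\mathbf 1_{\mathcal O_+}$ satisfies $\mathcal LV+V\le0$ in $\Omega\times\mathbb R^n$.

Since $f\ge0$, the support of $V$ lies in the compact set $\{Y\ge\eta\}$. On this set, $v\cdot\nabla d_\Omega<0$ wherever $d_\Omega$ is small. Test with $\chi(d_\Omega/\delta)$, where $\chi$ is nondecreasing, vanishes near $0$ and equals $1$ on $[1,\infty)$. For small $\delta$ we get
$$\int V\chi(d_\Omega/\delta)\le\delta^{-1}\int V\chi'(d_\Omega/\delta)\,v\cdot\nabla d_\Omega\le0.$$
Hence $V=0$. ∎

We first construct the examples in the lowest dimension. In each of them, the singular point lies in the closure of $\gamma_-$, and $g$ tends to zero there. So a continuous extension of $f$ must vanish at that point.

### 6.2. Domains of class $C^{1,\alpha}$ with $\alpha\le\frac12$

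The subsolution below is modeled on Petrovskii's barrier for the heat equation [Pet35].

*Proof of Theorem 1.3(ii), (iii) for $n=2$.* Let $\Omega$ be a $C^{1,\alpha}$ domain that coincides with $\{x_2>-|x_1|^{1+\alpha}\}$ near $0$. Let $f$ solve (6.1) with $A=I$ and $g=0$. By hypoellipticity, $\tilde f=e^tf$ is smooth in $D$.

Fix $z_0=(t_0,0,v_0)$ with $v_0=\lambda e_1$. For $s=t_0-t>0$, put
$$P=s^{-3}|x+sv|^2+s^{-1}|v-v_0|^2.$$
Since $\mathcal T(x+sv)=0$, we have $\mathcal TP\ge P/s$. Also $\Delta_vP=8/s$. Thus, for $\kappa\in(0,1)$ and $b\in\{0,1\}$, the function
$$u=b+\tfrac8\kappa s^\kappa-s^\kappa P-Ks$$
satisfies $L_0u\le K$. On $\{u\ge0\}$ we have $P\le bs^{-\kappa}+8/\kappa$. So $v$ is bounded there, and
$$|x+sv_0|\le2s^{3/2}\big(bs^{-\kappa}+8/\kappa\big)^{1/2}.$$

We now choose the parameters.
- If $\alpha<\frac12$, take $b=\lambda=1$ and $\kappa<1-2\alpha$.
- If $\alpha=\frac12$, take $b=0$, any $\kappa$, and $\lambda$ with $(\lambda/2)^{3/2}>2(8/\kappa)^{1/2}$.

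In both cases there is $s_0>0$ such that $|x_1|\ge\lambda s/2$ and $|x_2|<|x_1|^{1+\alpha}$ on $\{u\ge0,\ 0<s\le s_0\}$. So this set lies in $D$. Choose $K$ so that $u<0$ for $s=s_0$, and then $c>0$ so that $cK<e^{t-|v|^2}$ on this set.

For $\eta>0$, the set $\{u\ge0,\ \eta\le s\le s_0\}$ is compact in $D$, and $\tilde f\ge0$. The classical maximum principle gives $\tilde f\ge cu$. In particular,
$$\tilde f(t_0-s,-sv_0,v_0)\ge c\big(b+\tfrac8\kappa s^\kappa-Ks\big).$$
These points are at distance $s^{1/2}$ from $z_0$. If $\alpha<\frac12$, then $\tilde f$ has no continuous extension at $z_0$. If $\alpha=\frac12$, then $\tilde f$ is not $C^\beta$ at $z_0$ for any $\beta>2\kappa$, and $\kappa$ is arbitrary. ∎

### 6.3. Failure of the Dini condition for the domain

*Proof of Theorem 1.4(i) for $n=2$.* Let $\psi(0)=\psi'(0)=0$ and $\psi''(s)=|s|^{-1/2}\omega(|s|)$. Since $\psi''$ is nonincreasing in $|s|$, the function $\psi'$ has modulus of continuity $4s^{1/2}\omega(s)$. Let $\Omega$ coincide with $\{x_2>-\psi(x_1)\}$ near $0$ and be $C^2$ elsewhere. Let $f$ solve (6.1) with $A=I$ and $g=0$. We work in a small ball $\mathcal O$ around $(0,e_1)$.

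Put $y=d_\Omega(x)$, $w=v\cdot\nabla d_\Omega$ and $\rho=(x_1^6+y^4+w^{12})^{1/12}$. Near $0$ the complement of $\Omega$ is convex. So $d_\Omega$ is locally $C^{1,1}$ in $\Omega$, and its gradient is continuous up to the boundary. Moreover,
$$D^2d_\Omega=\frac k{1+ky}\,\tau\otimes\tau\quad\text{a.e.},$$
where $k$ and $\tau$ are the curvature and the unit tangent at the nearest boundary point. The first coordinate of that point is at most $2\rho^2$ in absolute value. Hence $k\ge c\,\omega(\rho^2)/\rho$. Since $y\le\rho^3$ and $|\tau\cdot v|\ge\frac12$, we get
$$\mu:=D^2d_\Omega[v,v]\ge c\min\{k,1/y\}\ge c\,\omega(\rho^2)/\rho.\tag{6.2}$$
On functions of $(x_1,y,w)$, the operator acts as $\mathcal L=v_1\partial_{x_1}+w\partial_y+\mu\partial_w-\partial_{ww}$.

Let $\tilde\omega(\rho)=\rho^{-1}\int_0^\rho\omega(s^2)\,ds$, which lies between $\frac12\omega(\rho^2)$ and $\omega(\rho^2)$. For small $\eta>0$ set
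$$a(\rho)=\exp\Big(\eta\int_\rho^1\tilde\omega(s)\frac{ds}s\Big),\qquad u=a(\rho)\,\phi(y,w).$$
Then $\rho|a'|+\rho^2|a''|\le C\eta\,\omega(\rho^2)\,a$. The function $u$ is continuous, because $a(\rho)\rho^{1/2}\to0$ as $\rho\to0$. By the homogeneity of $\rho$, and then by (2.6) and (6.2),
$$\begin{aligned}\mathcal Lu&\le-a\mu|\phi_w|+C\eta\,\omega(\rho^2)\,a\Big(\frac\phi{\rho^2}+\frac{\mu\phi}\rho+\frac{|\phi_w|}\rho\Big)\\&\le a|\phi_w|\Big(-\mu+C\eta\Big(\frac{\omega(\rho^2)}\rho+\mu\Big)\Big)\le0.\end{aligned}$$
Apply Lemma 6.1(ii) with $p=|x|^2+|v-e_1|^2$. For small $r$ we obtain
$$f(r^3e_2,e_1)\ge c\,a(r)r^{1/2}-Cr^6\ge c\,r^{1/2}\exp\Big(\frac\eta4\int_r^1\omega(s)\frac{ds}s\Big).$$
By Theorem 1.2, $f$ is continuous, so $f(0,e_1)=0$. The two points are at kinetic distance $r$. ∎

### 6.4. Failure of the Dini condition for the coefficients and the data

*Proof of Theorem 1.4(ii), (iii) for $n=1$.* Let $\Omega=(0,1)$, and let $f$ solve (6.1) with the following data.
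- For (ii), let $g=0$. Let $A\in[\frac12,1]$ satisfy $A=1$ outside $(0,1)$ and $1/A(v)=1+\omega(v)$ for small $v>0$, and be Lipschitz elsewhere.
- For (iii), let $A=1$ and $g(1,\cdot)=0$. Let $g(0,v)=v^{1/2}\omega(v)$ for small $v>0$, continued as a nonnegative Lipschitz function with compact support.

Both $\omega(s)$ and $s^{1/2}\omega(s)$ are subadditive, so these data have the required moduli.

Let $w(v)=\int_0^vA^{-1}$ and $\vartheta=w/A-v$. Then $\partial_v(A\partial_v)=A^{-1}\partial_{ww}$. Moreover $\vartheta\ge0$, and $\vartheta=0$ for $v\le0$. Define
$$\phi^*(x,w)=\phi_x(x,-w).$$
This function is homogeneous of degree $-\frac52$ and smooth in $\{x\ge0\}\setminus\{0\}$. It vanishes on $\{x=0,\,w<0\}$ and satisfies $\phi^*_{ww}=-w\phi^*_x$. For $w>0$, formula (2.4) shows that $\phi^*_x<0$ and $\phi^*(0,w)=cw^{-5/2}$ with $c>0$. Thus the adjoint operator gives
$$\mathcal L^*\phi^*=-v\phi^*_x-A^{-1}\phi^*_{ww}=-\vartheta|\phi^*_x|.$$

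Suppose that $f$ is $C^{1/2}$ at the origin. Then $|f|\le C\rho^{1/2}$, where now $\rho=(x^2+w^6)^{1/6}$. Let $\chi_\varepsilon=\chi(\rho)-\chi(\rho/\varepsilon)$, where $\chi$ is a nonincreasing cutoff function that equals $1$ near $0$ and has small support.

Test (6.1) with $\phi^*\chi_\varepsilon$, which vanishes on $\gamma_+$. The terms containing derivatives of $\chi_\varepsilon$ are bounded by $C|f|\rho^{-9/2}\le C\rho^{-4}$. They are supported where $\rho\sim\varepsilon$ or $\rho\sim1$, and $|\{\rho<r\}|\sim r^4$. So their integrals are bounded uniformly in $\varepsilon$. Since $\phi^*$ is locally integrable, we obtain
$$\int_0^\infty g\,\phi^*\chi_\varepsilon\big|_{x=0}\,v\,dv+\iint f\,\vartheta\,|\phi_x^*|\,\chi_\varepsilon\,dx\,dv\le C.\tag{6.3}$$
Both terms are nonnegative.

In case (iii), the first term is at least $c\int_{C\varepsilon}^c\omega(v)\frac{dv}v$. This is unbounded as $\varepsilon\to0$, which contradicts (6.3).

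In case (ii), we have $\mathcal L[\phi(x,w)]=-\vartheta\phi_x\le0$. Lemma 6.1(ii) gives $f\ge c\phi(x,w)-C(x^2+w^2)$ near the origin. So for small $v>0$ and $v^3\le x\le2v^3$,
$$f\ge cv^{1/2},\qquad\vartheta\ge v\,\omega(v),\qquad|\phi^*_x|\ge cv^{-11/2}.$$
The second term in (6.3) is therefore at least $c\int_{C\varepsilon}^c\omega(v)\frac{dv}v$, which is again a contradiction. ∎

### 6.5. Higher dimensions and diffuse reflection

Let $\tilde f=e^tf$ be one of the examples above, in a domain $\Omega'\subset\mathbb R^k$, and let $n>k$. Write $x=(x',x'')$ and $v=(v',v'')$, with $x',v'\in\mathbb R^k$. Choose a bounded domain $\Omega\subset\mathbb R^n$, of the same regularity as $\Omega'$, that coincides with $\Omega'\times\mathbb R^{n-k}$ in $\{|x''|<1\}$.

Let $\zeta\in C_c^\infty(B_1)$ equal $1$ near $0$. Let $\chi\in C_c^\infty(\mathbb R^{n-k})$ be *odd* and equal to $1$ near some point. Then
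$$\tilde f(t,x',v')\,\zeta(x'')\,\chi(v'')$$
solves (1.2) with the matrix $\operatorname{diag}(A,I)$, with $B=0$, and with a bounded source that decays exponentially in $v$. It has the same singularity as $\tilde f$. This completes the proofs of Theorems 1.3 and 1.4.

Finally, $n_x$ has no $x''$ component on the support of this function. Since $\chi$ is odd, the flux $h$ vanishes identically. So if $g=0$, the function satisfies (1.3) for every $\mathcal M$, as claimed after Theorem 1.4.
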